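\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[mathscr]{euscript}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\SP}{\mathscr{SP}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\hat f}
\newcommand{\lvac}{\langle \mathrm{vac}|}
\newcommand{\rvac}{|\mathrm{vac}\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

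\begin{document}

\title[Factorial $gp$- and $gq$-functions]{Factorial $gp$- and $gq$-functions: neutral Fermions, Pfaffians and shifted plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two conjectures of Brahma, Ikeda, Iwao and Yang on the neutral-Fermion construction of the factorial $gp$-functions. More generally, we identify all matrix elements of the relevant vertex operator with skew factorial $gp$-functions. We then evaluate the skew factorial $gp$- and $gq$-functions, and their type D analogues, in two ways: as a single Pfaffian with integral entries, and as a sum over shifted plane partitions. The Pfaffian formula contains the known Jacobi--Trudi formula for changes of equivariant parameters. The plane partition formula extends a theorem of Lewis and Marberg to the equivariant setting and gives a short new proof of it.
\end{abstract}

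\maketitle
\tableofcontents

\section{Introduction}

The functions $GQ_\lambda(x\,|\,b)$ and $GP_\lambda(x\,|\,b)$ of Ikeda and Naruse \cite{IN} describe the Schubert classes in the equivariant $K$-theory of maximal isotropic Grassmannians. Their duals $gp_\lambda(y\,|\,b)$ and $gq_\lambda(y\,|\,b)$, which go back to Nakagawa and Naruse \cite{NN}, play the same role in $K$-homology. The duals are defined only implicitly, through a Cauchy identity with kernel
\[
\Omega(x,y)=\prod_{i,j}\frac{1-\bar x_iy_j}{1-x_iy_j},\qquad \bar x=\frac{-x}{1+\beta x}.
\]

Affine Schubert calculus gives a further reason to look for explicit formulas. After a specialization of the parameters, the dual functions represent the small Schubert classes of the symplectic affine Grassmannian; see \cite{IIS} for homology and \cite[\S 1]{BIIY} for $K$-homology. Brahma, Ikeda and Shimozono \cite{BIS} express the small classes of the orthogonal affine Grassmannians through the type D dual functions $gd_\lambda$.

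For $b=0$, Iwao \cite{Iw1,Iw2} wrote $GQ,GP,gq$ and $gp$ as vacuum expectation values of neutral Fermions. Also for $b=0$, Lewis and Marberg \cite{LM} proved the conjecture of \cite{NN} that $gp_\lambda$ and $gq_\lambda$ are generating functions of shifted plane partitions, using Bender--Knuth involutions on shifted bar tableaux. For $\beta=0$, a fermionic construction is given in \cite{IIS}, and Okada \cite{Ok} studied dual functions, Pfaffian formulas and a Pieri-type rule. For general $\beta$ and $b$, Brahma, Ikeda, Iwao and Yang \cite{BIIY} obtained fermionic constructions of $GQ$, $GP$ and $gq$, and a Pfaffian formula for $gq$. They left the construction of $gp$, and a related duality, as \cite[Conjectures 3.22 and 3.23]{BIIY}, and noted that these would express $gp_\lambda(y\,|\,b)$ as a sum of Pfaffians.

We prove both conjectures. We work with skew functions depending on two parameter sequences, defined by
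\begin{align*}
\Omega(x,y)\,GQ_\mu(x\,|\,c)&=\sum_\lambda gp_{\lambda/\mu}(y\,|\,b,c)\,GQ_\lambda(x\,|\,b),\\
\Omega(x,y)\,GP_\mu(x\,|\,c)&=\sum_\lambda gq_{\lambda/\mu}(y\,|\,b,c)\,GP_\lambda(x\,|\,b).
\end{align*}
For the vectors proposed in \cite{BIIY}, we show (Theorems \ref{thm:VEV} and \ref{thm:matrix}) that
\begin{equation}\label{eq:main}
{}_{(GQ,c)}\langle\mu|\,e^{H^{[\beta]}(y)}\,|\lambda\rangle_{(gp,b)}=gp_{\lambda/\mu}(y\,|\,b,c).
\end{equation}
The first conjecture is the case $\mu=\varnothing$, and the second is the case $y=0$, $c=b$.

We also evaluate the skew functions. Each of them is a \emph{single} Pfaffian whose entries involve no division by $2$ (Theorem \ref{thm:Pf}). When $\ell(\lambda)=\ell(\mu)$ it is a determinant, and we find that $gp_{\lambda/\mu}=gq_{\lambda/\mu}$ (Corollary \ref{cor:JT}). The Jacobi--Trudi formula and the coincidence of transition coefficients in \cite{BIIY} are the case $y=0$. For $c=b$, each skew function is a sum over shifted plane partitions with explicit product weights (Theorem \ref{thm:tab}). Setting $b=0$ gives the theorem of Lewis and Marberg, which we do not use. Both formulas extend to type D (Theorem \ref{thm:D}), so all three families of maximal isotropic Grassmannians are covered.

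Here is the plan of the paper. In \S\,\ref{sec:def} we place $GP$ and $GQ$ in an exterior algebra and obtain a formula for expansion coefficients. From it we derive the Pfaffian formula in \S\,\ref{sec:Pf} and the conjectures in \S\,\ref{sec:FF}. Shifted plane partitions are treated in \S\,\ref{sec:tab}, and type D in \S\,\ref{sec:D}.

\section{Factorial $GP,GQ$ and skew $gp,gq$-functions}\label{sec:def}

This section fixes conventions, which are those of \cite{BIIY}, and proves the two tools used throughout, Lemma \ref{lem:kernel} and Proposition \ref{prop:coef}.

\subsection{Strict partitions and notation}
Let $\SP$ be the set of strict partitions. We identify $\lambda\in\SP$ with its shifted diagram $\{(i,j): 1\le i\le\ell(\lambda),\ i\le j<i+\lambda_i\}$ in matrix coordinates, and put $\lambda_i=0$ for $i>\ell(\lambda)$. The \emph{content} of $(i,j)$ is $j-i$. Put
\begin{gather*}
x\oplus z=x+z+\beta xz,\qquad x\ominus z=\frac{x-z}{1+\beta z},\qquad
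\omega(x)=\prod_{j}\frac{1-\bar xy_j}{1-xy_j},\\
X=1+\beta x,\qquad X_i=1+\beta x_i,\qquad B_m=1+\beta b_m .
\end{gather*}
Our ground ring $\A$ consists of all formal power series over $\Z[\beta]$ in the variables $b_i,c_i,y_i$ $(i\ge1)$ and one more variable $t$, used only in \S\,\ref{sec:D}. Infinite sums converge coefficientwise.

\subsection{Factorial $GP$- and $GQ$-functions}
We treat two cases together:
\[
(\kappa(x),\sG,\sg)=\begin{cases}(x,\ GP,\ gq)&\text{in type B},\\ (x\oplus x,\ GQ,\ gp)&\text{in type C}.\end{cases}
\]
For $m\ge1$ let $f_m=f_m(x\,|\,b)=\kappa(x)(x\ominus b_1)\cdots(x\ominus b_{m-1})$. Then
\begin{equation}\label{eq:rec}
(x-b_m)f_m=B_mf_{m+1},\qquad Xf_m=B_m(f_m+\beta f_{m+1}).
\end{equation}
For $\lambda\in\SP$ of length $r\le n$,
\begin{equation}\label{eq:defG}
\sG_\lambda(x_1,\dots,x_n\,|\,b)=\frac1{(n-r)!}\sum_{w\in S_n}w\Biggl(\prod_{i=1}^r f_{\lambda_i}(x_i)\prod_{i=1}^r\prod_{j=i+1}^n\frac{x_i\oplus x_j}{x_i\ominus x_j}\Biggr),
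\end{equation}
and $\sG_\lambda(x_1,\dots,x_n\,|\,b)=0$ if $n<r$. This series has order at least $|\lambda|$ in $(x,b)$. An identity in $x=(x_1,x_2,\dots)$ means an identity in $x_1,\dots,x_n$ for every $n$.

\subsection{An exterior algebra}
Let $\E_n$ be the module of alternating elements of the localization of $\A[\![x_1,\dots,x_n]\!]$ at the elements $x_i\oplus x_j$ $(i<j)$. Thus $\E_1=\A[\![x]\!]$. On $\E=\prod_{n\ge0}\E_n$ we have the associative, graded commutative product
\[
(F\wedge F')_n=\sum_{I\sqcup J=\{1,\dots,n\}}\sgn(I,J)\,F_{|I|}(x_I)\,F'_{|J|}(x_J).
\]
Here $x_I$ lists the $x_i$ $(i\in I)$ in increasing order of $i$, and $\sgn(I,J)$ is $-1$ to the number of pairs $(i,j)\in I\times J$ with $i>j$. The unit $\one\in\E_0$ is to be distinguished from the constant function $1\in\E_1$. For $a\in\E_2$, the component of $\exp(a)=\sum_k a^{\wedge k}/k!$ in even degree $n$ is $\Pf(a(x_i,x_j))_{1\le i,j\le n}$. For $g\in\E_1$, let $\sigma_g$ be the algebra endomorphism of $\E$ that multiplies $\E_n$ by $g(x_1)\cdots g(x_n)$.

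Define
\[
\rho=\frac{x_1-x_2}{x_1\oplus x_2}=\frac{X_1-X_2}{X_1X_2-1},\qquad
\Delta_n=\prod_{1\le i<j\le n}\rho(x_i,x_j),\qquad
\Delta[g]=\sigma_g\sum_{n\ge0}\Delta_n .
\]
With $z_i=x_i/(2+\beta x_i)$ we have $\rho=(z_1-z_2)/(z_1+z_2)$. So Schur's Pfaffian identity \cite[III.8]{Mac} says that $\Delta_n=\Pf(\rho(x_i,x_j))$ for even $n$. Setting $x_n=0$ gives the odd case. Hence
\begin{align}
\Delta[g]&=(\one+g)\wedge\exp(\sigma_g\rho),\label{eq:Schur}\\
\Delta[g]^{-1}&=(\one-g)\wedge\exp(-\sigma_g\rho)=\sum_{n\ge0}(-1)^{\binom{n+1}2}\Delta[g]_n.\label{eq:inv}
\end{align}
Since $(1-X_1X_2)\rho=X_2-X_1$, we also have
\begin{equation}\label{eq:step}
\sigma_g\rho-\sigma_{Xg}\rho=g\wedge Xg .
\end{equation}

For $g_1,\dots,g_r\in\E_1$ put
\[
S(g_1,\dots,g_r)=g_1\wedge Xg_2\wedge\dots\wedge X^{r-1}g_r\wedge\Delta[X^r].
\]
This is multilinear, and for adjacent arguments
\begin{equation}\label{eq:zero}
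S(\dots,Xg,g,\dots)=0 .
\end{equation}
Let $K(u,x)=(u\oplus x)/(u\ominus x)$. Then $K(x_i,x_j)=X_j/\rho(x_i,x_j)$, so
\[
\Delta_n\prod_{i=1}^r\prod_{j=i+1}^nK(x_i,x_j)=\prod_{i=1}^rX_i^{i-1}\cdot\Delta[X^r]_{n-r}(x_{r+1},\dots,x_n).
\]
Multiplying by $\prod_i g_i(x_i)$ and antisymmetrizing, we obtain a formula of Nimmo type (cf.\ \cite{Ni,IN}):
\begin{equation}\label{eq:Nimmo}
S(g_1,\dots,g_r)_n=\frac{\Delta_n}{(n-r)!}\sum_{w\in S_n}w\Biggl(\prod_{i=1}^rg_i(x_i)\prod_{i=1}^r\prod_{j=i+1}^nK(x_i,x_j)\Biggr).
\end{equation}
In particular, for $\ell(\lambda)=r$, the element
\[
S_\lambda:=S(f_{\lambda_1},\dots,f_{\lambda_r})=D_\lambda\wedge\Delta[X^r],\qquad D_\lambda:=f_{\lambda_1}\wedge Xf_{\lambda_2}\wedge\dots\wedge X^{r-1}f_{\lambda_r},
\]
has components $\Delta_n\,\sG_\lambda(x_1,\dots,x_n\,|\,b)$. Multiplication by $\Omega(x,y)$ corresponds to $\sigma_\omega$.

\begin{lem}\label{lem:kernel}
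Suppose that $y$ is a single variable. Then
\begin{equation}\label{eq:kernel}
\Delta[\omega]=\Delta[1]+(\omega-1)\wedge\Delta[X\omega].
\end{equation}
Consequently, writing $g^{\times k}$ for $k$ consecutive arguments equal to $g$,
\begin{equation}\label{eq:kernel2}
\sigma_\omega S(g_1,\dots,g_s)=\sum_{k\ge0}S\bigl(\omega g_1,\dots,\omega g_s,(\omega-1)^{\times k}\bigr).
\end{equation}
\end{lem}
\begin{proof}
We have
\[
\prod_{i=1}^nK(u,x_i)=1+\sum_{i=1}^n\bigl(K(u,x_i)-1\bigr)\prod_{j\ne i}K(x_i,x_j).
\]
Indeed, as rational functions of $u$, both sides are finite at infinity and have the same simple poles and residues. They agree at $u=-1/\beta$, where $K(u,x)=1$. Now put $u=-1/(\beta+y)$. Then $K(u,x)=X(1-xy)/(X+xy)=\omega(x)^{-1}$, and by \eqref{eq:Nimmo} the identity reads
\[
\Delta[\omega^{-1}]=\Delta[1]+(\omega^{-1}-1)\wedge\Delta[X].
\]
Applying $\sigma_\omega$ gives \eqref{eq:kernel}. For \eqref{eq:kernel2}, use the images of \eqref{eq:kernel} under $\sigma_{X^s},\sigma_{X^{s+1}},\dots$ in turn.
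\end{proof}

\subsection{A formula for expansion coefficients}
For $m\ge1$ and $g\in\kappa\A[\![x]\!]$ define
\begin{equation}\label{eq:L}
L_m(g)=B_1\cdots B_{m-1}\sum_{j\ge0}h_j(b_1,\dots,b_m)\,[x^{m+j-1}]\frac{g}{\kappa},
\end{equation}
where $h_j$ is the complete symmetric polynomial and $[x^k]$ extracts a coefficient. The sum is the divided difference of $g/\kappa$ at $b_1,\dots,b_m$. Therefore $L_m(f_k)=\delta_{mk}$. For $\ell(\lambda)=r$ put
\[
L_\lambda(F)=(L_{\lambda_1}\otimes\dots\otimes L_{\lambda_r})\Bigl(F\cdot\prod_{i=1}^rX_i^{1-i}\Bigr),
\]
where $L_{\lambda_i}$ acts on the variable $x_i$. This map lowers the order in $(x,b)$ by at most $|\lambda|$, so it commutes with the infinite sums below.

The next lemma uses the zero-block argument of \cite[Lemma 3.21]{BIIY}.

\begin{lem}\label{lem:orth}
If $\ell(\lambda)=\ell(\nu)=r$, then $L_\lambda(D_\nu)=\delta_{\lambda\nu}$.
\end{lem}
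\begin{proof}
We have $L_\lambda(D_\nu)=\det N$, where $N_{ij}=L_{\lambda_i}(X^{j-i}f_{\nu_j})$. By \eqref{eq:rec}, for any $d\in\Z$ the expansion of $X^df_k$ involves only $f_m$ with $m\ge k$. If $d\ge0$, then also $m\le k+d$.

If $\lambda_p<\nu_p$ for some $p$, then $N_{ij}=0$ for $i\ge p\ge j$. If $\lambda_p>\nu_p$, then for $i\le p\le j$ we have $\lambda_i\ge\lambda_p+p-i>\nu_j+j-i$, so $N_{ij}=0$. In either case $N$ has a zero block whose height and width add up to $r+1$, so $\det N=0$. If $\lambda=\nu$, then $N$ is unitriangular.
\end{proof}

\begin{lem}[Inversion Lemma]\label{lem:inversion}
For $0\le s<r$, the component of $\Delta[X^s]\wedge\Delta[X^{r-1}]^{-1}$ in degree $r-s$ is zero.
\end{lem}
\begin{proof}
Applying $\sigma_{X^{-s}}$, we may assume $s=0$. Put $v_j=X^j\in\E_1$. By \eqref{eq:Schur}--\eqref{eq:step} the product equals
\[
(\one+v_0-v_{r-1}-v_0\wedge v_{r-1})\wedge\prod_{j=0}^{r-2}(\one+v_j\wedge v_{j+1}).
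\]
A nonzero monomial of degree $r$ uses each of $v_0,\dots,v_{r-1}$ once, and there are exactly two such terms. They take $\one$ and $-v_0\wedge v_{r-1}$ from the first factor if $r$ is even, and $v_0$ and $-v_{r-1}$ if $r$ is odd. In the second term $v_{r-1}$ moves to the last place past an even number of factors, so the two terms cancel.
\end{proof}

Let $\V\subset\E$ be the set of sums $\sum_{r\ge0}F^{(r)}\wedge\Delta[X^r]$ in which $F^{(r)}$ is an alternating element of $\kappa(x_1)\cdots\kappa(x_r)\A[\![x_1,\dots,x_r]\!]$.

\begin{prop}\label{prop:coef}
Every $F\in\V$ has a unique expansion $F=\sum_{\lambda\in\SP}C_\lambda S_\lambda$ with $C_\lambda\in\A$. If $\ell(\lambda)=r$, then
\begin{equation}\label{eq:coef}
C_\lambda=L_\lambda\Bigl(\bigl(F\wedge\Delta[X^{r-1}]^{-1}\bigr)_r\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Order terms first by total degree in $(x,b)$ and then by degree in $b$. The lowest part of $D_\lambda/\prod_i\kappa(x_i)$ is $\det(x_j^{\lambda_i-1})$, and these determinants form a basis of the alternating polynomials. Subtracting lowest parts successively, we write $F^{(r)}=\sum_{\ell(\lambda)=r}C_\lambda D_\lambda$. This proves existence.

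For any expansion $F=\sum_\nu C_\nu S_\nu$, Lemma \ref{lem:inversion} gives
\[
\bigl(F\wedge\Delta[X^{r-1}]^{-1}\bigr)_r=\sum_{\ell(\nu)=r}C_\nu D_\nu .
\]
Lemma \ref{lem:orth} now gives \eqref{eq:coef}, and hence uniqueness.
\end{proof}

\subsection{Skew factorial $gp$- and $gq$-functions}
Iterating \eqref{eq:kernel} as in Lemma \ref{lem:kernel} shows that $\sigma_\omega\V\subset\V$ for one variable $y$, and hence for finitely many. Working with one monomial in $y$ at a time, we get the same for $y=(y_1,y_2,\dots)$. By Proposition \ref{prop:coef} there are therefore unique $\sg_{\lambda/\mu}(y\,|\,b,c)\in\A$ with
\begin{equation}\label{eq:skew}
\Omega(x,y)\,\sG_\mu(x\,|\,c)=\sum_{\lambda\in\SP}\sg_{\lambda/\mu}(y\,|\,b,c)\,\sG_\lambda(x\,|\,b).
\end{equation}
We write $\sg_{\lambda/\mu}(y\,|\,b)$ when $c=b$. For $\mu=\varnothing$, \eqref{eq:skew} is the Cauchy identity that defines $gp_\lambda(y\,|\,b)$ and $gq_\lambda(y\,|\,b)$. For $y=0$, it defines the transition coefficients $C^{GQ}_{\mu\lambda}(c,b)$ and $C^{GP}_{\mu\lambda}(c,b)$ of \cite{BIIY}.

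\section{Pfaffian and Jacobi--Trudi type formulas}\label{sec:Pf}

\subsection{Pfaffian formula for $gp_{\lambda/\mu}$ and $gq_{\lambda/\mu}$}
Let $r=\ell(\lambda)$ and $s=\ell(\mu)$. By \eqref{eq:coef}, $\sg_{\lambda/\mu}=0$ if $r<s$, so assume $r\ge s$. Let $\varepsilon\in\{0,1\}$ have the parity of $r-s$. Put $\xi=X^s\omega$ and $\zeta=X^{r-1}$, and define
\begin{align*}
a&=\frac{x_1-x_2}{x_1\oplus x_2}\bigl(\xi(x_1)\xi(x_2)-\zeta(x_1)\zeta(x_2)\bigr)+X^{r+\varepsilon-1}\wedge(\xi-\zeta),\\
\eta_j&=X^{j-1}\omega(x)f_{\mu_j}(x\,|\,c)\quad(1\le j\le s),\qquad \eta_{s+1}=\xi-\zeta\quad\text{if $\varepsilon=1$}.
\end{align*}

\begin{lem}\label{lem:integral}
We have $\eta_j\in\kappa\A[\![x]\!]$ for $j\le s+\varepsilon$, and $a\in\kappa(x_1)\kappa(x_2)\A[\![x_1,x_2]\!]$.
\end{lem}
\begin{proof}
Let $R=\Z[\beta,x_1,x_2,X_1^{-1},X_2^{-1}]$. Since $\xi(x)\xi(\bar x)=\zeta(x)\zeta(\bar x)=1$ and $x_1\oplus x_2=X_1(x_2-\bar x_1)$, the coefficient in $a$ of each monomial in $y$ lies in $R$. The ring $R$ is factorial, and $x_i$, $2+\beta x_i$ $(i=1,2)$ are non-associate primes. As $a$ is alternating, it suffices to show that $a$ vanishes at $X_1=e$ for $e=\pm1$. There $\bar x_1=x_1$, so $\omega(x_1)=1$, and $\rho=-e$. Using $e^{r+\varepsilon-1}=e^{s+1}$, we find
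\[
a|_{X_1=e}=(e^r-e^{s+1})X_2^{r-1}-(e^s-e^{r-1})X_2^{r+\varepsilon-1},
\]
which is zero for both values of $\varepsilon$. Likewise, if $\varepsilon=1$, then $\xi-\zeta$ takes the value $e^s-e^{r-1}=0$ at $X=e$. The claim for $\eta_1,\dots,\eta_s$ is clear.
\end{proof}

We can thus define a skew-symmetric $r\times r$ matrix $A$ and an $r\times(s+\varepsilon)$ matrix $M$, with entries in $\A$, by
\begin{equation}\label{eq:AM}
A_{ij}=(L_{\lambda_i}\otimes L_{\lambda_j})\bigl(X_1^{1-i}X_2^{1-j}a\bigr),\qquad M_{ij}=L_{\lambda_i}\bigl(X^{1-i}\eta_j\bigr).
\end{equation}

\begin{thm}\label{thm:Pf}
For $\sg=gp$ and for $\sg=gq$,
\[
\sg_{\lambda/\mu}(y\,|\,b,c)=(-1)^{\binom{s+\varepsilon}2}\Pf\begin{pmatrix}A&M\\-{}^tM&0\end{pmatrix}.
\]
\end{thm}
\begin{proof}
By \eqref{eq:coef}, the left side is the value of $L_\lambda$ on the degree $r$ component of
\[
\eta_1\wedge\dots\wedge\eta_s\wedge\Delta[\xi]\wedge\Delta[\zeta]^{-1}.
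\]
By \eqref{eq:Schur} and \eqref{eq:inv},
\[
\Delta[\xi]\wedge\Delta[\zeta]^{-1}=\bigl(\one+(\xi-\zeta)+\zeta\wedge\xi\bigr)\wedge\exp(\sigma_\xi\rho-\sigma_\zeta\rho).
\]
If $\varepsilon=0$, the even part of this is $\exp(a)$. If $\varepsilon=1$, its odd part is $\eta_{s+1}\wedge\exp(a)$, because $\eta_{s+1}\wedge\eta_{s+1}=0$. Hence
\[
\sg_{\lambda/\mu}=L_\lambda\bigl((\eta_1\wedge\dots\wedge\eta_{s+\varepsilon}\wedge\exp a)_r\bigr)
=\sum_{\substack{I\sqcup J=\{1,\dots,r\}\\|I|=s+\varepsilon}}\sgn(I,J)\det(M_I)\Pf(A_J),
\]
where $M_I$ consists of the rows in $I$ and $A_J$ is the principal submatrix on $J$. Up to the sign $(-1)^{\binom{s+\varepsilon}2}$, this is the expansion of the block Pfaffian according to the set $I$ of indices matched with the last $s+\varepsilon$ indices.
\end{proof}

In particular, $gp_\lambda(y\,|\,b)$ is one Pfaffian of size $r$ or $r+1$. The block shape is that of the classical formula for skew Schur $Q$-functions \cite{JP,Ni}.

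\subsection{The case of equal lengths}

\begin{cor}\label{cor:JT}
If $\ell(\lambda)=\ell(\mu)=r$, then
\[
gp_{\lambda/\mu}(y\,|\,b,c)=gq_{\lambda/\mu}(y\,|\,b,c)=\det\Bigl(L_{\lambda_i}\bigl(X^{j-i}\omega(x)f_{\mu_j}(x\,|\,c)\bigr)\Bigr)_{1\le i,j\le r}.
\]
\end{cor}
\begin{proof}
Theorem \ref{thm:Pf} gives $\det M$. The factor $\kappa$ cancels in \eqref{eq:L}, so $M$ is the same in types B and C.
\end{proof}

At $y=0$, expanding $X^{j-i}$ by the binomial theorem recovers the determinant of \cite[Theorem 3.15]{BIIY}, and the first equality is the coincidence \cite[Corollary 4.11]{BIIY}.

\section{Free-Fermion formalism}\label{sec:FF}

In this section we work in type C and prove \eqref{eq:main}. We enlarge $\A$ to the ring $\K$ of power series in the same variables over $\Q(\beta)$. Section \ref{sec:def} remains valid over $\K$.

\subsection{Neutral Fermions and Fock spaces}
We recall what is needed from \cite[\S\S 2--4]{Iw2} and \cite[\S 3]{BIIY}. The neutral Fermions $\phi_n$ $(n\in\Z)$ satisfy $\phi_m\phi_n+\phi_n\phi_m=2(-1)^m\delta_{m+n,0}$. They act on the Fock space $\F=\F_{\rm even}\oplus\F_{\rm odd}$ over $\Q(\beta)$. We have $\phi_{-n}\rvac=0$ and $\lvac\phi_n=0$ for $n>0$, as well as $\langle\mathrm{vac}\rvac=1$ and $\lvac\phi_0\rvac=0$. Let $*$ be the anti-involution with $\phi_n^*=(-1)^n\phi_{-n}$.

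For odd $m$, the currents $\mathsf a_m=\frac14\sum_i(-1)^i\phi_{-i-m}\phi_i$ satisfy $[\mathsf a_m,\phi_n]=\phi_{n-m}$, $[\mathsf a_m,\mathsf a_n]=\frac m2\delta_{m+n,0}$ and $\mathsf a_m^*=\mathsf a_{-m}$. Put $\mathsf a(z)=2\sum_{m=1,3,\dots}z^m\mathsf a_m/m$ and
\begin{gather*}
\theta=\mathsf a(\beta/2),\qquad
H^{(\beta)}(x)=\sum_i\mathsf a\Bigl(\frac{x_i}{1+\beta x_i/2}\Bigr),\\
H^{[\beta]}(y)=\sum_j\bigl(\mathsf a(y_j+\beta/2)-\theta\bigr).
\end{gather*}
These operators commute, preserve parity, and annihilate $\rvac$ and $\phi_0\rvac$. The deformed fields are
\[
\phi^{(\beta)}(z)=\sum_n\phi_n\Bigl(z+\frac\beta2\Bigr)^n,\qquad
\phi^{[\beta]}(z)=\sum_n\phi_n\Bigl(\frac z{1+\beta z/2}\Bigr)^n,
\]
expanded at $z=\infty$ and $z=0$ respectively. We use the following known facts.
\begin{itemize}
\item[(F1)] $e^{-\theta}\phi^{[\beta]}(x)e^{\theta}=X^{-1}\phi^{[\beta]}(x)$ and $e^{H^{[\beta]}(y)}\phi^{[\beta]}(x)e^{-H^{[\beta]}(y)}=\omega(x)\phi^{[\beta]}(x)$.
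\item[(F2)] $\lvac\phi^{[\beta]}(x_1)\phi^{[\beta]}(x_2)\rvac=\rho(x_1,x_2)$ in $\Q(\beta)(\!(x_1)\!)(\!(x_2)\!)$. Moreover $\lvac\phi^{[\beta]}(x)\phi_0\rvac=1$.
\item[(F3)] The map $\lvac e^{H^{[\beta]}(y)}$ is zero on $\F_{\rm odd}$ and injective on $\F_{\rm even}$.
\item[(F4)] $[H^{[\beta]}(y),H^{(\beta)}(x)^*]=\log\Omega(x,y)$.
\end{itemize}

Let $\phi^{(\beta)(m)}_m=[z^m]\,\phi^{(\beta)}(z)\prod_{j=1}^{m-1}\frac{1-zc_j}{1+\beta c_j}$. Pad $\mu\in\SP$ with a zero, if necessary, to even length $s'$, and put
\[
|\mu\rangle_{(GQ,c)}=\phi^{(\beta)(\mu_1)}_{\mu_1}e^{\theta^*}\cdots\phi^{(\beta)(\mu_{s'})}_{\mu_{s'}}e^{\theta^*}\rvac .
\]
Its image ${}_{(GQ,c)}\langle\mu|$ under $*$ is a linear form on $\F$ that vanishes on $\F_{\rm odd}$. By \cite[Theorem 3.8]{BIIY}, which extends \cite{Iw1}, we have $\lvac e^{H^{(\beta)}(x)}|\mu\rangle_{(GQ,c)}=GQ_\mu(x\,|\,c)$. Equivalently,
\begin{equation}\label{eq:GQVEV}
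{}_{(GQ,c)}\langle\mu|\,e^{H^{(\beta)}(x)^*}\rvac=GQ_\mu(x\,|\,c).
\end{equation}

\subsection{$gp_\lambda(y\,|\,b)$ as a vacuum expectation value}
Write $\phi^{[\beta]}(z)/(2+\beta z)=\sum_n\Phi^{[\beta]}_nz^n$. The operators and vectors in \cite[Conjecture 3.22]{BIIY} are
\begin{gather*}
\Phi^{[\beta](m)}_m=B_1\cdots B_{m-1}\sum_{j\ge0}h_j(b_1,\dots,b_m)\Bigl(\Phi^{[\beta]}_{m+j}-\frac12\Bigl(-\frac\beta2\Bigr)^{m+j}\Bigr),\\
|\lambda\rangle_{(gp,b)}=\Phi^{[\beta](\lambda_1)}_{\lambda_1}e^{-\theta}\Phi^{[\beta](\lambda_2)}_{\lambda_2}e^{-\theta}\cdots\Phi^{[\beta](\lambda_r)}_{\lambda_r}(\phi_0+1)\rvac\in\F[\![b]\!],
\end{gather*}
where $r=\ell(\lambda)$.

\begin{thm}\label{thm:VEV}
For every $\lambda\in\SP$,
\[
gp_\lambda(y\,|\,b)=\lvac e^{H^{[\beta]}(y)}|\lambda\rangle_{(gp,b)}.
\]
\end{thm}

We embed $\E_r$ in the ring $\K(\!(x_1)\!)\cdots(\!(x_r)\!)$, in which $x_i\oplus x_j$ and $\kappa(x_i)$ are invertible. Formula \eqref{eq:L} defines $L_{\lambda_1}\otimes\dots\otimes L_{\lambda_r}$ on the whole of this ring, since the sums converge as power series in $b$. On a product of series in disjoint sets of variables, its value is the product of the values. The key point is the following evaluation.

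\begin{lem}\label{lem:eval}
For every $J\subset\{1,\dots,r\}$,
\[
\Bigl(\bigotimes_{j\in J}L_{\lambda_j}\Bigr)\Bigl(\Delta_{|J|}(x_J)\prod_{j\in J}X_j^{r-j}\Bigr)=\prod_{j\in J}(-1)^{r-j}L_{\lambda_j}(1).
\]
\end{lem}
\begin{proof}
Let $m\ge1$ and let $g\in\Q(\beta)[x,x^{-1}]$ have degree less than $m$. Since $\kappa=x(2+\beta x)$, the quotient $(g-g(-2/\beta))/\kappa$ is a Laurent polynomial of degree less than $m-1$. Hence
\begin{equation}\label{eq:eval}
L_m(g)=g(-2/\beta)\,L_m(1).
\end{equation}
Let $j=\min J$. For $k>j$,
\[
\rho(x_j,x_k)=\frac{1-x_k/x_j}{1+x_k(x_j^{-1}+\beta)}
\]
is a power series in $x_k$ whose coefficients are polynomials in $x_j^{-1}$. So the coefficient of any monomial in the other variables, in the series of the lemma, is a Laurent polynomial in $x_j$ of degree at most $r-j$. As $\lambda$ is strict, $r-j<\lambda_j$, and \eqref{eq:eval} applies. At $x_j=-2/\beta$ we have $X_j=-1$ and $\rho(x_j,x_k)=1$. Thus $L_{\lambda_j}$ removes $j$ from $J$ and produces the factor $(-1)^{r-j}L_{\lambda_j}(1)$. Induction on $|J|$ completes the proof.
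\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:VEV}]
For $I\subset\{1,\dots,r\}$ put
\[
W_I=\Bigl(\bigotimes_{i\in I}L_{\lambda_i}\Bigr)\Bigl(\Delta_{|I|}(x_I)\prod_{i\in I}X_i^{1-i}\omega(x_i)\Bigr).
\]
Since $[x^n](2+\beta x)^{-1}=\frac12(-\beta/2)^n$ for $n\ge0$, we have $\Phi^{[\beta](m)}_m=L_m(\phi^{[\beta]}(x)-1)$. Move all exponentials to the right using (F1). The right side of the theorem becomes the value of $L_{\lambda_1}\otimes\dots\otimes L_{\lambda_r}$ on
\[
\lvac\prod_{1\le i\le r}^{\rightarrow}\bigl(X_i^{1-i}\omega(x_i)\phi^{[\beta]}(x_i)-1\bigr)\,(\phi_0+1)\rvac .
\]
By Wick's theorem, (F2) and \eqref{eq:Schur},
\[
\lvac\prod^{\rightarrow}_{i\in I}\phi^{[\beta]}(x_i)\,(\phi_0+1)\rvac=\Delta_{|I|}(x_I)
\]
for either parity of $|I|$. Therefore
\begin{equation}\label{eq:side1}
\lvac e^{H^{[\beta]}(y)}|\lambda\rangle_{(gp,b)}=\sum_{I\sqcup J=\{1,\dots,r\}}(-1)^{|J|}\,W_I\prod_{j\in J}L_{\lambda_j}(1).
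\end{equation}
On the other hand, apply \eqref{eq:coef} to $F=\Delta[\omega]$. By \eqref{eq:inv} and Lemma \ref{lem:eval},
\[
gp_\lambda(y\,|\,b)=\sum_{I\sqcup J=\{1,\dots,r\}}\sgn(I,J)(-1)^{\binom{|J|+1}2}\,W_I\prod_{j\in J}(-1)^{r-j}L_{\lambda_j}(1).
\]
The number of pairs $(i,j)\in I\times J$ with $i>j$ is $\sum_{j\in J}(r-j)-\binom{|J|}2$. So the total sign is $(-1)^{|J|}$, as in \eqref{eq:side1}.
\end{proof}

\subsection{Matrix elements and duality}

\begin{thm}\label{thm:matrix}
Equation \eqref{eq:main} holds for all $\lambda,\mu\in\SP$. In particular,
\[
{}_{(GQ,b)}\langle\mu|\lambda\rangle_{(gp,b)}=\delta_{\lambda\mu}.
\]
\end{thm}
\begin{proof}
Let $x=(x_1,\dots,x_n)$. Consider the following two elements of $\F[\![x,b]\!]$:
\[
v=e^{H^{(\beta)}(x)^*}\rvac,\qquad v'=\sum_\lambda GQ_\lambda(x\,|\,b)\,|\lambda\rangle_{(gp,b)} .
\]
By (F4), $e^{H^{[\beta]}(y)}v=\Omega(x,y)v$, so $\lvac e^{H^{[\beta]}(y)}$ sends $v$ to $\Omega(x,y)$. It also sends $v'$ to $\Omega(x,y)$, by Theorem \ref{thm:VEV} and the Cauchy identity. By (F3), all coefficients of $v-v'$ lie in $\F_{\rm odd}$. Hence the form ${}_{(GQ,c)}\langle\mu|e^{H^{[\beta]}(y)}$ takes the same value on $v$ and $v'$. With \eqref{eq:GQVEV} this gives
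\[
\Omega(x,y)\,GQ_\mu(x\,|\,c)=\sum_\lambda GQ_\lambda(x\,|\,b)\ {}_{(GQ,c)}\langle\mu|e^{H^{[\beta]}(y)}|\lambda\rangle_{(gp,b)} .
\]
The coefficients in \eqref{eq:skew} are unique, so \eqref{eq:main} follows. For the last assertion put $y=0$ and $c=b$.
\end{proof}

\section{Formulas in terms of shifted plane partitions}\label{sec:tab}

We return to types B and C over $\A$, and take $c=b$. Put $b_0=0$.

\subsection{Shifted plane partitions and their weights}
Let $\mu\subset\lambda$ be strict partitions. As in \cite{NN,LM}, a \emph{shifted plane partition} of shape $\lambda/\mu$ is a filling $T$ of $\lambda/\mu$ by letters $1'<1<2'<2<\cdots$ that weakly increases along rows and down columns. Let $\mathrm{PP}(\lambda/\mu)$ be the set of these fillings. Let $\mathrm{PP}'(\lambda/\mu)$ be the subset in which all entries $T(i,i)$ are primed. Both sets are empty if $\mu\not\subset\lambda$.

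For a letter $z$, let $\lambda^{(z)}$ be the strict partition formed by $\mu$ and the boxes with entries at most $z$. Put
\[
u_k(x)=\frac{y_k(1+\beta x)}{1-xy_k}.
\]
The weight of a box $(i,j)$ of $\lambda/\mu$ is
\[
\wt_T(i,j)=\begin{cases}
u_k(\bar b_{j-i+1})&\text{if it holds the rightmost $k'$ of its row},\\
u_k(b_{j-i})&\text{if it holds the lowest $k$ of its column},\\
-\beta&\text{otherwise}.
\end{cases}
\]
The weight of $T$ is
\[
\wt(T)=\prod_{k\ge1}\prod_{i\ge1}\frac{1-\bar b_{\lambda^{(k')}_i}\,y_k}{1-b_{\lambda^{(k)}_i}\,y_k}\ \prod_{(i,j)\in\lambda/\mu}\wt_T(i,j).
\]

\begin{thm}\label{thm:tab}
For all $\lambda,\mu\in\SP$,
\[
gp_{\lambda/\mu}(y\,|\,b)=\sum_{T\in\mathrm{PP}'(\lambda/\mu)}\wt(T),\qquad
gq_{\lambda/\mu}(y\,|\,b)=\sum_{T\in\mathrm{PP}(\lambda/\mu)}\wt(T).
\]
\end{thm}

The proof is given in \S\,\ref{ssec:proof}. For $b=0$, each row containing $k'$ and each column containing $k$ contributes $y_k$, and every remaining box contributes $-\beta$. This is the formula of \cite{LM}.

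\begin{example}
Let $y$ be a single variable. The fillings $1'1'$ and $1'1$ give
\[
gp_{(2)}(y\,|\,b)=\frac{-\beta y}{B_2(1-b_2y)}+\frac{y^2}{(1-b_1y)(1-b_2y)}.
\]
The four fillings of $(2,1)$ by $1'$ and $1$ give
\[
gq_{(2,1)}(y\,|\,b)=\frac{-\beta y^2\,(1+B_1^{-1}+B_2^{-1}+B_1^{-1}B_2^{-1})}{(1-b_1y)(1-b_2y)}.
\]
\end{example}

\begin{cor}
The coefficient of every monomial in $y$ in $gp_{\lambda/\mu}(y\,|\,b)$ or $gq_{\lambda/\mu}(y\,|\,b)$ is a polynomial with nonnegative integer coefficients in $-\beta$, $b_i$ and $B_i^{\pm1}$.
\end{cor}
\begin{proof}
If $(i,j)$ holds the rightmost $k'$ of its row, then $j-i+1=\lambda_i^{(k')}$. So the denominator of its weight cancels in $\wt(T)$. It remains to note that $-\bar b_i=b_iB_i^{-1}$ and $1+\beta\bar b_i=B_i^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tab}}\label{ssec:proof}
The kernel $\Omega(x,y)$ is a product over the variables $y_k$, and a filling is the same as a chain $\mu\subset\lambda^{(1')}\subset\lambda^{(1)}\subset\lambda^{(2')}\subset\cdots$. So it suffices to treat a single variable $y$. Put
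\[
w(l,l)=1-\bar b_ly,\qquad w(l,m)=y(-\beta)^{m-l-1}B_m^{-1}\quad(m>l\ge0).
\]
For $\mu\subset\nu\subset\lambda$ define
\[
R_{\nu/\mu}=\prod_{i=1}^{\ell(\nu)}w(\mu_i,\nu_i),\qquad
U_{\lambda/\nu}=\prod_{i=1}^{\ell(\lambda)}\frac1{1-b_{\lambda_i}y}\ \prod_{\gamma}(-\beta)^{|\gamma|-1}\frac{yB_{d(\gamma)}}{1-b_{d(\gamma)}y}.
\]
Here $\gamma$ runs over the nonempty columns of $\lambda/\nu$, and $d(\gamma)$ is the content of the lowest box of $\gamma$. The filling with $1'$ on $\nu/\mu$ and $1$ on $\lambda/\nu$ has weight $R_{\nu/\mu}U_{\lambda/\nu}$. We must therefore prove
\begin{equation}\label{eq:branch}
\sigma_\omega S_\mu=\sum_{\mu\subset\nu\subset\lambda}R_{\nu/\mu}U_{\lambda/\nu}\,S_\lambda,
\end{equation}
where in type C the sum is restricted by $\ell(\lambda)=\ell(\nu)$.

Let $\hf_m=f_m/(1-xy)$. From \eqref{eq:rec} and $\bar b_m-\bar x=(x-b_m)/(XB_m)$ we get
\begin{align}
\omega f_m&=(1-\bar b_my)\hf_m+yX^{-1}\hf_{m+1},\label{eq:a}\\
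X^{-1}\hf_m&=B_m^{-1}\hf_m-\beta X^{-1}\hf_{m+1},\label{eq:b}\\
\hf_m&=\frac1{1-b_my}f_m+\frac{yB_m}{1-b_my}\hf_{m+1}.\label{eq:c}
\end{align}
These relations may be iterated indefinitely, because $\hf_m\to0$ as $m\to\infty$.

\smallskip
\emph{Step 1: the new arguments.}
We have $\omega-1=y(x\oplus x)/(X(1-xy))$ and $x\oplus x=x(1+X)$. So $\omega-1$ equals $yX^{-1}\hf_1$ in type C and $yX^{-1}\hf_1+y\hf_1$ in type B. By \eqref{eq:zero}, a term vanishes if an argument $\hf_1$ is immediately followed by $X^{-1}\hf_1$. Hence \eqref{eq:kernel2} gives, with $s=\ell(\mu)$,
\begin{equation}\label{eq:step1}
\sigma_\omega S_\mu=\sum_{k,l\ge0}S\bigl(\omega f_{\mu_1},\dots,\omega f_{\mu_s},(yX^{-1}\hf_1)^{\times k},(y\hf_1)^{\times l}\bigr),
\end{equation}
where only $l=0$ occurs in type C.

\smallskip
\emph{Step 2: the primed letters.}
Fix $k$ and $l$. By \eqref{eq:a} and \eqref{eq:b}, for $i\le s+k$ the $i$-th argument in \eqref{eq:step1} is
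\[
\sum_{m\ge\max(\mu_i,1)}w(\mu_i,m)\hf_m .
\]
For every $N>\mu_i$, the part of this sum with $m\ge N$ is a scalar multiple of $X^{-1}\hf_N$. Expand these arguments from left to right. Suppose that the $(i-1)$-st has been replaced by $\hf_{\nu_{i-1}}$. Then $\nu_{i-1}>\mu_i$, and by \eqref{eq:zero} the part of the $i$-th argument with $m\ge\nu_{i-1}$ contributes zero. So the $(k,l)$ term of \eqref{eq:step1} equals
\[
\sum_{\substack{\nu\in\SP,\ \nu\supset\mu\\ \ell(\nu)=s+k}}R_{\nu/\mu}\ S\bigl(\hf_{\nu_1},\dots,\hf_{\nu_{s+k}},(y\hf_1)^{\times l}\bigr).
\]

\smallskip
\emph{Step 3: the unprimed letters.}
Let $r=\ell(\nu)+l$. It remains to show that
\begin{equation}\label{eq:step3}
S\bigl(\hf_{\nu_1},\dots,\hf_{\nu_{\ell(\nu)}},(y\hf_1)^{\times l}\bigr)=\sum_{\lambda\supset\nu,\ \ell(\lambda)=r}U_{\lambda/\nu}S_\lambda .
\end{equation}
For $\alpha\in\SP$ and $i\le\ell(\alpha)+1$, let $\alpha^{+i}$ be the smallest strict partition containing $\alpha$ and the box $(i,i+\alpha_i)$, which has content $\alpha_i$. Let $p\le i$ be minimal with $\alpha_p=\alpha_i+i-p$. Then $\alpha^{+i}/\alpha$ is the segment of column $i+\alpha_i$ in rows $p,\dots,i$. By \eqref{eq:rec} and \eqref{eq:zero},
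\[
S(\dots,\hf_m,\hf_m,\dots)=-\beta\,S(\dots,\hf_{m+1},\hf_m,\dots).
\]
Using this $i-p$ times, we obtain, whatever the later arguments are,
\begin{equation}\label{eq:push}
S(\hf_{\alpha_1},\dots,\hf_{\alpha_{i-1}},\hf_{\alpha_i+1},\dots)=(-\beta)^{|\alpha^{+i}/\alpha|-1}S(\hf_{\alpha^{+i}_1},\dots,\hf_{\alpha^{+i}_i},\dots).
\end{equation}

First apply \eqref{eq:push} to the $l$ arguments $y\hf_1$, from left to right. This adds to $\nu$ one segment $\gamma$ in each of the columns $\ell(\nu)+1,\dots,r$. Each has $d(\gamma)=0$ and weight $y(-\beta)^{|\gamma|-1}$.

Next, for $\alpha$ of length $r$, put $V(\alpha,i)=S(\hf_{\alpha_1},\dots,\hf_{\alpha_i},f_{\alpha_{i+1}},\dots,f_{\alpha_r})$. Thus $V(\alpha,0)=S_\alpha$. For $i\ge1$, \eqref{eq:c} and \eqref{eq:push} give
\[
V(\alpha,i)=\frac1{1-b_{\alpha_i}y}V(\alpha,i-1)+(-\beta)^{|\alpha^{+i}/\alpha|-1}\frac{yB_{\alpha_i}}{1-b_{\alpha_i}y}V(\alpha^{+i},i).
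\]
Iterate this, starting at $i=r$. The first term fixes row $i$ for good, and the second adds a column segment ending in row $i$.

To reach a given $\lambda\supset\nu$ of length $r$, we must extend row $r$ until it has length $\lambda_r$, then row $r-1$ until it has length $\lambda_{r-1}$, and so on. This is possible, because all intermediate diagrams lie in $\lambda$ by the minimality of $\alpha^{+i}$. So $\lambda$ is reached exactly once. After a segment with lowest box $(i,j)$ is added, the rows $1,\dots,i$ all reach column $j$. Hence the segments lie in strictly increasing columns, and they are exactly the nonempty columns of $\lambda/\nu$. The accumulated weight is $U_{\lambda/\nu}$. This proves \eqref{eq:step3}, and hence \eqref{eq:branch}. \qed

\section{The type D case}\label{sec:D}

Now take $\kappa(x)=x\ominus t$ in the definition of $f_m$ $(m\ge1)$, and put $f_0=1$. For \emph{even} $n$, formula \eqref{eq:defG} defines the type D function $GD_\lambda(x\,|\,t,b)$ of \cite{IN}, with parameter sequence $(t,b_1,b_2,\dots)$ in our sign convention. We seek coefficients such that
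\begin{equation}\label{eq:gd}
\Omega(x,y)\,GD_\mu(x\,|\,t,b)=\sum_\lambda gd_{\lambda/\mu}(y\,|\,t,b)\,GD_\lambda(x\,|\,t,b)
\end{equation}
for all even $n$. For $\mu=\varnothing$ these are the functions $gd_\lambda$ of \cite{NN,BIS}. In this section $L_m(g)$, for $m\ge0$, is the coefficient of $f_m$ in the expansion of $g\in\A[\![x]\!]$ in $f_0,f_1,\dots$. Put
\[
\omega_k=\frac{1-\bar ty_k}{1-ty_k},\qquad \tau_k=(1+\beta t)\,\omega_k .
\]

\begin{thm}\label{thm:D}
There are unique $gd_{\lambda/\mu}\in\A$ satisfying \eqref{eq:gd}, and they are given by each of the following formulas.
\begin{enumerate}
\item With $\wt(T)$ as in \S\,\ref{sec:tab},
\[
gd_{\lambda/\mu}=\sum_{T\in\mathrm{PP}(\lambda/\mu)}\wt(T)\prod_{\substack{k\ge1\\ \ell(\lambda^{(k)})\ \mathrm{odd}}}\omega_k\prod_{\substack{(i,i)\in\lambda/\mu\\ T(i,i)\ \mathrm{unprimed}}}\tau_{T(i,i)}^{(-1)^i}.
\]
\item Let $\mu\subset\lambda$. Pad $\lambda$ and $\mu$ with a zero, if necessary, to even lengths $r$ and $s$. Define $A$ and $M$ by \eqref{eq:AM}, with the power series $a=\sigma_{X^s\omega}\rho-\sigma_{X^{r-2}}\rho$ and $\eta_j=X^{j-1}\omega f_{\mu_j}$ $(1\le j\le s)$. Then
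\[
gd_{\lambda/\mu}=(-1)^{\binom s2}\Pf\begin{pmatrix}A&M\\-{}^tM&0\end{pmatrix}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
For $g\in\E_1$, \eqref{eq:Schur} and \eqref{eq:step} give
\begin{equation}\label{eq:parity}
(g\wedge\Delta[g])_{\rm even}=0,\qquad (g\wedge\Delta[Xg])_{\rm odd}=\Delta[g]_{\rm odd}.
\end{equation}

We first show that the sums in (1) satisfy \eqref{eq:gd}. As before, we may take $y=y_1$ to be a single variable. Write $\tau=\tau_1$, and note that $\omega_1=\omega(t)$. We claim that
\begin{align*}
\omega-1+\tau^{-1}(1-\omega_1)X\omega&=y(X^{-1}+\tau^{-1})\hf_1,\\
\omega-\omega_1&=y(X^{-1}+\tau)\hf_1 .
\end{align*}
After multiplication by $X(1-xy)$, all four expressions are polynomials in $x$ of degree at most $2$. They all vanish at $x=t$ and equal $-y/\beta$ at $x=-1/\beta$. At $x=0$ both identities reduce to $1-\omega_1=-ty(1+\tau)/(1+\beta t)$, which holds because $1+\tau=(2+\beta t)/(1-ty)$. This proves the claim. Combining it with \eqref{eq:kernel} and \eqref{eq:parity}, we obtain
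\begin{align*}
\Delta[\omega]_{\rm even}&=\bigl(\Delta[1]+y(X^{-1}+\tau^{-1})\hf_1\wedge\Delta[X\omega]\bigr)_{\rm even},\\
\Delta[\omega]_{\rm odd}&=\bigl(\omega_1\Delta[1]+y(X^{-1}+\tau)\hf_1\wedge\Delta[X\omega]\bigr)_{\rm odd}.
\end{align*}
Use these two identities alternately in place of \eqref{eq:kernel}. They show that \eqref{eq:step1} holds in even degrees, with two changes. An argument $y\hf_1$ in position $i$ is multiplied by $\tau^{(-1)^i}$, and a term with an odd number of arguments is multiplied by $\omega_1$. Steps 2 and 3 use only \eqref{eq:rec} and \eqref{eq:zero}, so they apply unchanged. The arguments $y\hf_1$ correspond to the unprimed diagonal entries, and the number of arguments is $\ell(\lambda)$. This proves existence, with the coefficients in (1).

Now consider any expansion \eqref{eq:gd}. If $\nu$ is padded to even length $q$, then by \eqref{eq:Schur} and \eqref{eq:parity} the even part of $S_\nu$ is $D_\nu\wedge\exp(\sigma_{X^q}\rho)$, where $D_\nu$ has $q$ factors. Thus \eqref{eq:gd} reads
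\[
\eta_1\wedge\dots\wedge\eta_s\wedge\exp(\sigma_{X^s\omega}\rho)=\sum_\nu gd_{\nu/\mu}\,D_\nu\wedge\exp(\sigma_{X^q}\rho).
\]
For even $r$, take the product with $\exp(-\sigma_{X^{r-2}}\rho)$ and extract degree $r$. If $q<r$, then by \eqref{eq:step} the element $\exp(\sigma_{X^q}\rho-\sigma_{X^{r-2}}\rho)$ lies in the subalgebra generated by the $r-q-1$ elements $X^q,\dots,X^{r-2}$ of $\E_1$. So it vanishes in degree $r-q$. Hence
\[
(\eta_1\wedge\dots\wedge\eta_s\wedge\exp a)_r=\sum_{\nu:\ q=r}gd_{\nu/\mu}D_\nu .
\]
Here $a$ is a power series, as in Lemma \ref{lem:integral}. The proof of Lemma \ref{lem:orth} applies to padded partitions, since $Xf_0=(1+\beta t)(f_0+\beta f_1)$. Applying $L_\lambda$ therefore proves uniqueness, and gives (2) as in Theorem \ref{thm:Pf}.
\end{proof}

\begin{thebibliography}{BIIY}

\bibitem[BIIY]{BIIY} K.~Brahma, T.~Ikeda, S.~Iwao and Y.~Yang, \emph{Neutral-Fermion constructions of factorial $gp$- and $gq$-functions}, arXiv:2603.20865.

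\bibitem[BIS]{BIS} K.~Brahma, T.~Ikeda and M.~Shimozono, \emph{Equivariant $K$-homology of affine Grassmannians of orthogonal groups}, arXiv:2611.34174.

\bibitem[IIS]{IIS} T.~Ikeda, S.~Iwao and M.~Shimozono, \emph{Equivariant homology of the symplectic affine Grassmannian and dual affine Schur $P$-functions}, arXiv:2511.20966.

\bibitem[IN]{IN} T.~Ikeda and H.~Naruse, \emph{$K$-theoretic analogues of factorial Schur $P$- and $Q$-functions}, Adv. Math. \textbf{243} (2013), 22--66.

\bibitem[Iw1]{Iw1} S.~Iwao, \emph{Neutral-fermionic presentation of the $K$-theoretic $Q$-function}, J. Algebraic Combin. \textbf{55} (2022), 629--662.

\bibitem[Iw2]{Iw2} S.~Iwao, \emph{Generating functions of dual $K$-theoretic $P$- and $Q$-functions and boson-fermion correspondence}, arXiv:2301.12741.

\bibitem[JP]{JP} T.~J\'ozefiak and P.~Pragacz, \emph{A determinantal formula for skew $Q$-functions}, J. London Math. Soc. (2) \textbf{43} (1991), 76--90.

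\bibitem[LM]{LM} J.~B.~Lewis and E.~Marberg, \emph{Combinatorial formulas for shifted dual stable Grothendieck polynomials}, Forum Math. Sigma \textbf{12} (2024); arXiv:2209.03551.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NN]{NN} M.~Nakagawa and H.~Naruse, \emph{Universal factorial Schur $P,Q$-functions and their duals}, arXiv:1812.03328.

\bibitem[Ni]{Ni} J.~J.~C.~Nimmo, \emph{Hall--Littlewood symmetric functions and the BKP equation}, J. Phys. A \textbf{23} (1990), 751--760.

\bibitem[Ok]{Ok} S.~Okada, \emph{A generalization of Schur's $P$- and $Q$-functions}, S\'em. Lothar. Combin. \textbf{81} (2020).

\end{thebibliography}

\end{document}
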